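\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LS}{\leqslant}
\newcommand{\GS}{\geqslant}
\newcommand{\LOC}{\mathrm{loc}}
\numberwithin{equation}{section}

\title[Sharp convergence for Mullins-Sekerka]
{An Elementary Proof of Sharp Convergence for Mullins-Sekerka in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi, M.G.\ Westdickenberg, and M.\ Westdickenberg showed that the energy of a
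nearly flat Mullins-Sekerka solution in the plane obeys, to leading order, the
sharp decay bound of the linearized flow. We give a short proof of their theorem
under the same hypotheses. Two elementary estimates for the $\dot H^{-1}$ metric
on a graph take the place of the flatness estimates for layer potentials and of
the computation of the Hessian. The argument also removes the logarithm from the
error terms, and it lowers the constant in the decay of the dissipation from
$1/e$ to the linear value $1/e^2$.
\end{abstract}

\maketitle

\section{Introduction}

In the Mullins-Sekerka model \cite{MS}, one extends the curvature of an
interface harmonically into the two adjacent phases, and the jump of the normal
derivative of the extension gives the speed of the interface. In the plane this
is the gradient flow of length with respect to the $\dot H^{-1}(\R^2)$ metric.
Near a straight line there is no spectral gap, and relaxation is only algebraic
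in time. Local well-posedness in this geometry was proved in \cite{EMM}, and
optimal rates were obtained in \cite{COW,OSW}. Recently Shi, M.G.\
Westdickenberg, and M.\ Westdickenberg \cite{SWW} found the optimal leading order
\emph{constant} in the decay of the energy. The purpose of this paper is to give
a simpler proof of their result.

\subsection{The HED Method and the Convergence Result}

The HED method derives decay from relations between a squared distance $H$, an
energy $E$, and its dissipation $D$. It goes back to Br\'ezis \cite{Brezis} for
convex energies, was extended to nonconvex problems in \cite{OW}, and was applied
to Mullins-Sekerka in \cite{COW}. For the linearized flow
$\partial_t\hat h=-2|k|^3\hat h$, the three quantities are
\[
  H=\frac12\int_\R|k|^{-1}|\hat h|^2\,dk,\qquad
  E=\frac12\int_\R|k|^{2}|\hat h|^2\,dk,\qquad
  D=2\int_\R|k|^{5}|\hat h|^2\,dk.
\]
Differentiation and the Cauchy-Schwarz inequality give
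\begin{equation}\label{E:LINEAR}
  \dot H=-4E,\qquad \dot E=-D,\qquad 4E^2\LS HD,\qquad D^2\LS -E\dot D.
\end{equation}
Hence both $(H,4E)$ and $(E,D)$ satisfy the hypotheses of the following lemma.

\begin{lemma}[Decay Lemma]\label{L:DECAY}
Let $f,g$ be positive and absolutely continuous on $[a,b]$, with $\dot f\LS-g$
and $g^2\LS-f\dot g$ a.e. Then $e(b-a)\,g(b)\LS f(a)$.
\end{lemma}

This is essentially the case $\gamma=1$, $\sigma=0$ of \cite[Lemma~1.4]{SWW}. We
prove it in Section~\ref{S:ODE}. No version with error terms will be needed,
because the nonlinear flow satisfies these same hypotheses once $H$ and $E$ are
adjusted by factors close to one. As in \cite{COW,SWW}, the small parameter is
the scale invariant quantity
\[
  \epsilon:=(E^2D)^{1/6}.
\]
The nonlinear $H$, $E$, and $D$ are defined in \eqref{E:HED} below, and the
subscript $0$ denotes initial values.

\begin{theorem}[Convergence rates]\label{T:MAIN}
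There are universal constants $\epsilon'\in(0,1/e)$ and $C<\infty$ such that the
following holds. Let $\{\Gamma_t\}_{t\GS0}$ be a Mullins-Sekerka solution in the
sense of \cite[Definition~4.4]{SWW}, or more generally of
Definition~\ref{D:SOL}, with $H_0,E_0,D_0<\infty$ and $\epsilon_0\LS\epsilon'$.
Then $t\mapsto E(t)$ is convex, and for all $t>0$
\begin{align}
  \epsilon(t)&\LS\epsilon_0,\notag\\
  H(t)&\LS(1+C\epsilon_0^2)H_0,\label{E:HB}\\
  E(t)&\LS\min\Big\{E_0,\ \Big(\frac1{4e}+C\epsilon_0^2\Big)\frac{H_0}{t}\Big\},
  \label{E:EB}\\
  D(t)&\LS\min\Big\{D_0,\ \frac{E_0}{t},\
     \Big(\frac1{e^2}+C\epsilon_0^2\Big)\frac{H_0}{t^2}\Big\}.\label{E:DB}
\end{align}
\end{theorem}

This contains \cite[Theorem~1.7]{SWW}, which has $(\epsilon_0\log\epsilon_0)^2$
in place of $\epsilon_0^2$ in \eqref{E:EB} and \eqref{E:DB}, and $1/e$ in place
of $1/e^2$. As there, the existence of the solution is assumed.

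\begin{remark}[Optimal constants]
For the linearized flow, $tE/H_0$ and $t^2D/H_0$ are averages of
$\frac14ye^{-y}$ and $\frac14y^2e^{-y}$, where $y=4|k|^3t$. Concentrating
$\hat h_0$ near $y=1$ or $y=2$ shows that $1/(4e)$ and $1/e^2$ are both optimal
for that flow.
\end{remark}

\subsection{Graph formulation}

The proof in \cite{SWW} is intrinsic to the interface. It combines bounds for
layer potentials in terms of the BMO-norm of the normal, a formula for the
Hessian of the energy, and a decay lemma with error terms. We instead write the
interface as the graph of a function $h$. The flow then reads
\[
  Q_h(h_t,f)=-\int_\R\frac{h_xf_x}{\sqrt{1+h_x^2}}\,dx
  \qquad\text{for all test functions $f$,}
\]
where $Q_h$ is the $\dot H^{-1}(\R^2)$ inner product of densities carried by the
graph. The proof rests on three observations.
\begin{itemize}
\item By reflection symmetry, $Q_h$ differs from the flat metric $Q_0$ only at
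\emph{second} order in the slope. We may therefore replace $H=Q_h(h,h)$ by
$Q_0(h,h)$, which is easy to differentiate.
\item The kernel of $Q_h-Q_g$ is square integrable. Comparing the velocities at
two nearby times then bounds $\dot D$, without differentiating the curvature or
the velocity in time.
\item Testing the equation with a step function bounds the second differences of
the tangent angle. This shows that the interface is a graph with slope
$O(\epsilon)$, with no a priori bound on the angle.
\end{itemize}

Several other ingredients come from earlier work. The flattening of the graph by
a shear, the $\dot H^{-1/2}$-norm of $h$, and the continuation argument in
$\epsilon$ are used in \cite{COW}. The slope bound is proved in \cite{COW,SWW}
under an a priori restriction on the angle. Writing kernels in terms of
difference quotients is standard; see \cite{EMM}. The modified distance in
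Lemma~\ref{L:G} is modeled on the estimate $H^{1/3}\LS H_0^{1/3}+CE_0^{4/3}$ from
\cite[Section~4.4]{SWW}. None of the estimates of these papers is used without
proof.

\begin{notation}
The letter $C$ stands for universal constants. For functions on $\R$ we write
$\|f\|_s^2:=\int_\R|k|^{2s}|\hat f|^2\,dk$, normalized so that $\|f\|_0$ is the
$L^2$-norm. The Hilbert space $X:=\dot H^{-1/2}(\R)\cap\dot H^1(\R)$ embeds into
$H^1(\R)$. The functions in $C_c^\infty(\R)$ with integral zero are dense in $X$,
because $\partial_x\colon H^2(\R)\to X$ is bounded and has dense range.
\end{notation}

\section{Proof of the Decay Lemma~\ref{L:DECAY}}\label{S:ODE}

We majorize $f$ as in \cite{SWW} and then use logarithmic convexity, in the
spirit of \cite{AN}.

\begin{proof}
Let $F(t):=f(a)-\int_a^tg$. Then $F\GS f>0$ and $\dot g\LS0$, so that
\[
  F\ddot F=-F\dot g\GS-f\dot g\GS g^2=\dot F^2\quad\text{a.e.}
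\]
Thus $\log F$ is convex and lies above its tangent at $b$. With
$y:=(b-a)g(b)/F(b)$ we obtain
$f(a)=F(a)\GS F(b)e^y\GS F(b)\,ey=e(b-a)g(b)$.
\end{proof}

\section{The Metric on a Graph}\label{S:METRIC}

A \emph{chord-arc curve} with constant $\Lambda$ is a set
$\Gamma=z(\R)\subseteq\R^2=\C$, where $z$ is an arc-length parameterization with
$|a-b|\LS\Lambda|z(a)-z(b)|$ for all $a,b\in\R$. Let $\sigma$ be its length
measure. For $W\in L^1_\LOC(\Gamma)$ we define
\begin{equation}\label{E:NORM}
  \|W\|_\Gamma:=\sup\Big\{\int_\Gamma W\varphi\,d\sigma\colon
     \varphi\in C_c^\infty(\R^2),\ \int_{\R^2}|\nabla\varphi|^2\LS1\Big\}.
\end{equation}
This is the norm of $W\sigma$ in $\dot H^{-1}(\R^2)$, and we write
$(\cdot,\cdot)_\Gamma$ for the inner product. By mollification, compactly
supported Lipschitz functions $\varphi$ may be admitted in \eqref{E:NORM}. We
call $W$ a \emph{test density} if it is bounded and has compact support and
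integral zero. For such $W$ the norm is the classical logarithmic energy (see
\cite[Chapter~I]{Landkof}):
\begin{equation}\label{E:LOG}
  \|W\|_\Gamma^2=-\frac1{2\pi}\int_\Gamma\int_\Gamma
     \log|\xi-\eta|\,W(\xi)W(\eta)\,d\sigma(\xi)\,d\sigma(\eta).
\end{equation}

If $\Gamma$ is the graph of a Lipschitz function $h$, we view functions on
$\Gamma$ as functions of $x$. Then $d\sigma=J\,dx$ with $J:=\sqrt{1+h_x^2}$, and
we set
\[
  Q_h(f):=\|f/J\|_\Gamma^2,\qquad Q_h(f_1,f_2):=(f_1/J,f_2/J)_\Gamma.
\]
For the flat interface, the Fourier transform gives
$Q_0(f)=\frac12\|f\|_{-1/2}^2$.

\begin{lemma}[Comparison with the Flat Metric]\label{L:FLAT}
If $|h_x|\LS L$, then
\begin{equation}\label{E:FLAT}
  (1+L^2)^{-1}Q_0(f)\LS Q_h(f)\LS(1+L^2)\,Q_0(f)
  \quad\text{for all $f\in L^1_\LOC(\R)$.}
\end{equation}
Moreover, if $Q_h(f_1)$ and $Q_h(f_2)$ are finite, then
\begin{equation}\label{E:POLAR}
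  |Q_h(f_1,f_2)-Q_0(f_1,f_2)|\LS L^2\sqrt{Q_h(f_1)\,Q_h(f_2)}.
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\varphi(x,y)=\phi(x,y-h(x))$ in \eqref{E:NORM}, we find
\begin{equation}\label{E:SHEAR}
  Q_h(f)=\sup_\phi
  \frac{\big(\int_\R f(x)\phi(x,0)\,dx\big)^2}
       {\int_{\R^2}\big((\phi_x-h_x\phi_y)^2+\phi_y^2\big)}.
\end{equation}
The denominator is comparable to $\int_{\R^2}|\nabla\phi|^2$, so $Q_h(f)$ is
finite if and only if $Q_0(f)$ is. In that case the Riesz theorem provides
$U\in\dot H^1(\R^2)$ with
\[
  \int_\R f(x)\phi(x,0)\,dx=\int_{\R^2}\nabla U\cdot\nabla\phi,
  \qquad \int_{\R^2}|\nabla U|^2=Q_0(f).
\]
With the numerator of \eqref{E:SHEAR} written in this way, $\phi$ may range over
all of $\dot H^1(\R^2)$, by density. By uniqueness, $U$ is even in $y$. Hence
$U_xU_y$ is odd in $y$, and since $h_x$ does not depend on $y$,
\[
  \int_{\R^2}h_xU_xU_y=0.
\]
For $\phi=U$ the denominator in \eqref{E:SHEAR} is therefore at most
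$(1+L^2)Q_0(f)$, which proves the lower bound. For the upper bound we write
\[
  \nabla U\cdot\nabla\phi=U_x(\phi_x-h_x\phi_y)+(U_y+h_xU_x)\phi_y.
\]
The Cauchy-Schwarz inequality and the same cancellation give
\[
  Q_h(f)\LS\int_{\R^2}\big(U_x^2+(U_y+h_xU_x)^2\big)\LS(1+L^2)Q_0(f).
\]
Finally, \eqref{E:FLAT} implies $|Q_h(f)-Q_0(f)|\LS L^2Q_h(f)$, and
\eqref{E:POLAR} follows by polarization.
\end{proof}

\begin{lemma}[Dependence on the Graph]\label{L:LIP}
If $f,g,h\in X$ and $|g_x|,|h_x|\LS L$, then
\[
  |Q_h(f)-Q_g(f)|\LS L\,\|h-g\|_{1/2}\,\|f\|_0^2.
\]
\end{lemma}

\begin{proof}
By density and \eqref{E:FLAT}, we may assume that $f\in C_c^\infty(\R)$ has
integral zero. Let $q_h(x,x'):=(h(x)-h(x'))/(x-x')$. Then \eqref{E:LOG} gives
\[
  Q_g(f)-Q_h(f)=\frac1{4\pi}\iint_{\R^2}
    \Big(\log(1+q_h^2)-\log(1+q_g^2)\Big)f(x)f(x')\,dx\,dx'.
\]
Since $|q_g|,|q_h|\LS L$, the kernel is bounded in modulus by $2L|q_{h-g}|$. By
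Plancherel's theorem, $\|q_{h-g}\|_{L^2(\R^2)}^2=2\pi\|h-g\|_{1/2}^2$. Now apply
the Cauchy-Schwarz inequality on $\R^2$.
\end{proof}

\section{Mullins-Sekerka Evolution}\label{S:MSE}

\subsection{Gradient Flow Structure}

We fix $\Lambda$ and regard it as universal. A chord-arc curve with constant
$\Lambda$ is called \emph{admissible} if $z'=e^{i\theta}$ with
$\theta\in H^1_\LOC(\R)$. Its normal is $\nu=(\sin\theta,-\cos\theta)$ and its
curvature is $\kappa=-\theta'$, so that $z''=\kappa\nu$. For a curve with normal
speed $V$, and with $y$ the vertical coordinate, we set
\begin{equation}\label{E:HED}
  H:=\|y\nu_2\|_\Gamma^2,\qquad
  E:=\int_\Gamma(1+\nu_2)\,d\sigma,\qquad
  D:=\|V\|_\Gamma^2.
\end{equation}
The next definition lists the properties of a solution that we use.

\begin{definition}[Solution]\label{D:SOL}
A family $\{\Gamma_t\}_{t\GS0}$ with length measures $\sigma_t$ and normal speed
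$V$ is a \emph{Mullins-Sekerka solution} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item The curve $\Gamma_t$ is admissible for $t=0$ and for a.e.\ $t>0$, and
$t\mapsto\sigma_t$ is vaguely continuous.
\item On bounded time intervals, $\|\kappa\|_{L^2(\Gamma_t)}$ is essentially
bounded and $\|V\|_{H^1(\Gamma_t)}$ is square integrable.
\item For all $\varphi\in C_c^1((0,\infty)\times\R^2)$,
\begin{equation}\label{E:CONT}
  \int_0^\infty\int_{\Gamma_t}\big(\partial_t\varphi+V\nu\cdot\nabla\varphi
     -\kappa V\varphi\big)\,d\sigma_t\,dt=0.
\end{equation}
\item For a.e.\ $t$ we have $\|V\|_{\Gamma_t}<\infty$ and
\begin{equation}\label{E:MS}
  (V,W)_{\Gamma_t}=\int_{\Gamma_t}\kappa W\,d\sigma_t
  \quad\text{for all test densities $W$.}
\end{equation}
\item For a.e.\ $t$ we have $E(t)\LS E_0<\infty$. The functions $H$ and $D$,
given a.e.\ by \eqref{E:HED}, are locally absolutely continuous on $[0,\infty)$.
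\end{enumerate}
\end{definition}

\begin{remark}[Comparison of solution concepts]
Every solution in the sense of \cite[Definitions~4.1, 4.2, and~4.4]{SWW} has
these properties, with the same $H$, $E$, and $D$.

An interface in \cite{SWW} bounds an Ahlfors regular domain whose normal has
small BMO-norm. Such a boundary is a chord-arc curve \cite[Theorem~2.7]{MMMMM},
with $\Lambda$ controlled by the Ahlfors constant, which is universal in
\cite{SWW}. The curvature $\kappa\in L^2_\LOC$ is defined by
$\int z'\cdot(\zeta\circ z)'\,ds=-\int\kappa\nu\cdot\zeta\,d\sigma$ for vector
fields $\zeta\in C_c^1$. This identity extends to compactly supported Lipschitz
fields by mollification. As $z$ is bi-Lipschitz, it says that $z''=\kappa\nu$.

The spaces $\HH_s$ of \cite{SWW} carry the norms $\|N^sg\|_{L^2(\Gamma)}$, where
$N$ is the two-sided Dirichlet-to-Neumann map. The squared norm of $\HH_{1/2}$ is
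the Dirichlet energy of the harmonic extension. By the Dirichlet principle, the
norm of its dual $\HH_{-1/2}$ is \eqref{E:NORM}, and the equation $V=N\kappa$
gives \eqref{E:MS}. Item~(ii) follows by interpolation from the assumptions
$\kappa\in L^\infty_\LOC(\HH_{-1}\cap\HH_{1/2})$ and
$V\in L^\infty_\LOC(\HH_{-1/2})\cap L^2_\LOC(\HH_1)$. Here the $\HH_1$-norm
controls the tangential derivative in $L^2(\Gamma)$, because the Cauchy integral
on a chord-arc curve is $L^2$-bounded \cite{David}. This fact serves only to
translate the hypothesis.

The remaining items are part of the setting of \cite[Section~4.1]{SWW}. In
particular, $E(t)\LS E_0$ is the energy-dissipation inequality started at time
zero, as it is used in the proof of Theorem~1.7 there.
\end{remark}

\subsection{Static estimates}

In this subsection we fix a time at which $\Gamma$ is admissible, \eqref{E:MS}
holds, and $H$, $E$, $D$, $\|\kappa\|_{L^2(\Gamma)}$, and $\|V\|_{H^1(\Gamma)}$
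are finite. Almost every time has these properties.

\begin{lemma}[Graph Structure]\label{L:GRAPH}
We have $\sup|z'-1|\LS C\epsilon$. In particular, there is a universal
$\epsilon_*>0$ such that, if $\epsilon\LS\epsilon_*$, then $\Gamma$ is the graph
of a function $h\colon\R\to\R$ with $|h_x|\LS C\epsilon\LS\frac12$ and
$\nu=(h_x,-1)/J$.
\end{lemma}

\begin{proof}
Given $s\in\R$ and $r>0$, let $W\circ z$ be $1$ on $(s,s+r)$, $-1$ on
$(s+r,s+2r)$, and $0$ elsewhere. Since $W$ has integral zero, we may replace
$-\log|\xi-\eta|$ in \eqref{E:LOG} by $\log(2r/|\xi-\eta|)$, which is nonnegative
on the support of $W$. Hence
\[
  \|W\|_\Gamma^2\LS\frac1{2\pi}\int_0^{2r}\int_0^{2r}
     \log\frac{2\Lambda r}{|a-b|}\,da\,db=Cr^2.
\]
Now \eqref{E:MS} and $\kappa=-\theta'$ give
\[
  |\theta(s)-2\theta(s+r)+\theta(s+2r)|=|(V,W)_\Gamma|\LS CrD^{1/2}.
\]
The function $\alpha\mapsto|e^{i\alpha}-1|$ is even, subadditive, and at most
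$|\alpha|$. Therefore $\rho:=|e^{i\theta}-1|$ satisfies
\[
  \rho(s)\LS2\rho(s+r)+\rho(s+2r)+CrD^{1/2}.
\]
We average over $r\in(0,\ell)$ and use $\int_\R\rho^2\,ds=2E$ to obtain
\[
  \rho(s)\LS C\big((E/\ell)^{1/2}+\ell D^{1/2}\big).
\]
Taking the infimum over $\ell>0$ gives $\rho(s)\LS CE^{1/3}D^{1/6}=C\epsilon$.
\end{proof}

Assume from now on that $\epsilon\LS\epsilon_*$, and set
\[
  p:=h_x/J,\qquad v:=-JV,\qquad A:=Q_0(h).
\]
Then $\kappa=-p_x=-h_{xx}/J^3$, and \eqref{E:HED} becomes
\[
  H=Q_h(h),\qquad E=\int_\R(J-1)\,dx,\qquad D=Q_h(v).
\]
From \eqref{E:FLAT}, the identity $h_x^2=(J+1)(J-1)$, and the embedding
$H^1\subset L^\infty$, we see that $h,v\in X$, with
\begin{equation}\label{E:X}
\begin{gathered}
  \|h\|_{-1/2}^2\LS CH,\qquad \|h\|_1^2\LS CE,\qquad \|v\|_{-1/2}^2\LS CD,\\
  \|v\|_1\LS C\big(1+\|\kappa\|_{L^2(\Gamma)}\big)\|V\|_{H^1(\Gamma)}.
\end{gathered}
\end{equation}
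In \eqref{E:MS} we take $W=f/J$, where $f\in C_c^\infty(\R)$ has integral zero.
An integration by parts and density yield
\begin{equation}\label{E:WEAK}
  Q_h(v,f)=-\int_\R pf_x\,dx\quad\text{for all $f\in X$.}
\end{equation}

\begin{lemma}[HED-inequalities]\label{L:HED}
If $\epsilon\LS\epsilon_*$, then
\begin{gather}
  H\LS(1+C\epsilon^2)A,\qquad A\LS(1+C\epsilon^2)H,\label{E:AH}\\
  4E^2\LS(1+C\epsilon^2)AD,\qquad E^2\LS AD,\label{E:AED}\\
  Q_0(h,v)\LS-2E+C\epsilon^2\sqrt{AD},\label{E:HV}\\
  D^2\LS2E\|v\|_1^2.\label{E:DV}
\end{gather}
\end{lemma}

\begin{proof}
Let $L:=\sup|h_x|$, so that $L\LS C\epsilon$ and $L\LS\frac12$. Then \eqref{E:AH}
is \eqref{E:FLAT}. Choosing $f=h$ in \eqref{E:WEAK}, we find
\begin{equation}\label{E:TESTH}
  -Q_h(h,v)=\int_\R\Big(1+\frac1J\Big)(J-1)\,dx\GS(2-L^2)E.
\end{equation}
The left-hand side is at most $\sqrt{HD}\LS\sqrt{(1+L^2)AD}$, which gives
\eqref{E:AED}. By \eqref{E:POLAR} and \eqref{E:TESTH} we have
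$Q_0(h,v)\LS-2E+L^2(E+\sqrt{HD})$, and \eqref{E:HV} follows. Finally, the choice
$f=v$ gives $D=-\int pv_x\,dx$. Since $p^2=(J-1)(J+1)/J^2\LS2(J-1)$, this implies
\eqref{E:DV}.
\end{proof}

\subsection{Differential estimates}\label{S:DIFF}

In this subsection we consider a solution with $\epsilon(t)\LS\epsilon_*$ for
a.e.\ $t\in(0,T)$, where $T<\infty$. We first check that $v$ is the time
derivative of $h$.

\begin{lemma}[Energy Identity]\label{L:ENERGY}
We have $h\in H^1(0,T;X)$ and $h_t=v$, and $\Gamma_t$ is the graph of $h(t)$ for
every $t\in[0,T]$. The functions $E$ and $A$ are absolutely continuous on
$[0,T]$, with
\begin{equation}\label{E:EDOT}
  \dot E=-D,\qquad \dot A=2Q_0(h,v)\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:X} and Definition~\ref{D:SOL}, we have $h\in L^\infty(0,T;X)$ and
$v\in L^2(0,T;X)$. In particular $h$ is bounded, so in \eqref{E:CONT} we may take
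$\varphi=\phi(t,x)$ and $\varphi=y\phi(t,x)$ with $\phi\in C_c^1((0,T)\times\R)$.
Writing $m:=Vh_x$, we obtain
\[
  J_t+m_x+\kappa VJ=0,\qquad (hJ)_t+(hm)_x+V+h\kappa VJ=0
\]
in the sense of distributions. By item~(ii) of Definition~\ref{D:SOL}, these
equations show that $J_t$ and $(hJ)_t$ belong to $L^2((0,T)\times\R)$. Since
$J\GS1$, the quotient rule applies to $h=(hJ)/J$ and gives
\[
  Jh_t=(hJ)_t-hJ_t=-h_xm-V=-J^2V.
\]
Thus $h_t=v$ and $h\in H^1(0,T;X)$. We pass to the continuous representative of
$h$. The length measure of its graph is vaguely continuous in $t$ and equals
$\sigma_t$ for a.e.\ $t$, hence for all $t\in[0,T]$.

The functionals $h\mapsto\int(J-1)\,dx$ and $h\mapsto Q_0(h)$ are $C^1$ on $X$.
The chain rule gives $\dot A=2Q_0(h,v)$ and $\dot E=\int pv_x\,dx$, which equals
$-D$ by \eqref{E:WEAK}.
\end{proof}

It follows that $\epsilon$ is continuous and that \eqref{E:AH} and \eqref{E:AED}
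hold for every $t\in[0,T]$.

\begin{proposition}[Dissipation]\label{P:DISS}
If the universal constant $\epsilon_*$ is small enough, then
\begin{equation}\label{E:DDOT}
  \dot D\LS0\quad\text{and}\quad D^2\LS-(1+C\epsilon^2)E\dot D
  \qquad\text{a.e.\ in $(0,T)$.}
\end{equation}
\end{proposition}

\begin{proof}
We proceed in two steps.

\medskip
\textbf{Step~1.} For a.e.\ $t$, the static estimates hold at $t$, the function
$D$ is differentiable at $t$, and $h$ is differentiable at $t$ in $X$ with
derivative $v(t)$. Fix such a $t$ and write $w:=v(t)$. For a.e.\ $s<t$, equation
\eqref{E:WEAK} at time $s$ gives
\[
  0\LS Q_{h(s)}\big(v(s)-w\big)=D(s)+2\int_\R p(s)w_x\,dx+Q_{h(s)}(w).
\]
For $s=t$ the same expression vanishes. Subtracting, we obtain
\begin{equation}\label{E:TWO}
  D(t)-D(s)\LS-2\int_\R\big(p(t)-p(s)\big)w_x\,dx+Q_{h(s)}(w)-Q_{h(t)}(w).
\end{equation}
The slopes at both times are bounded by $L:=C\max\{\epsilon(s),\epsilon(t)\}$.
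The derivative of $\xi\mapsto\xi/\sqrt{1+\xi^2}$ is $(1+\xi^2)^{-3/2}$, so
\[
  p(t)-p(s)=a\,\big(h_x(t)-h_x(s)\big)
  \quad\text{for a function $a$ with $|a-1|\LS\tfrac32L^2$.}
\]
We estimate the last two terms of \eqref{E:TWO} by Lemma~\ref{L:LIP}, divide by
$t-s$, and let $s\uparrow t$. Since $(h(t)-h(s))/(t-s)\to w$ in $X$, we conclude
that at time $t$
\begin{equation}\label{E:DPRE}
  \dot D\LS-(2-C\epsilon^2)\|v\|_1^2+C\epsilon\,\|v\|_{1/2}\|v\|_0^2.
\end{equation}

\medskip
\textbf{Step~2.} H\"older's inequality in Fourier space gives
\[
  \|v\|_0\LS\|v\|_{-1/2}^{2/3}\|v\|_1^{1/3},\qquad
  \|v\|_{1/2}\LS\|v\|_{-1/2}^{1/3}\|v\|_1^{2/3}.
\]
Using \eqref{E:X}, and then \eqref{E:DV} in the form
$D^{2/3}\LS(2E)^{1/3}\|v\|_1^{2/3}$, we find
\[
  \|v\|_{1/2}\|v\|_0^2\LS CD^{5/6}\|v\|_1^{4/3}
  \LS CD^{1/6}E^{1/3}\|v\|_1^2=C\epsilon\|v\|_1^2.
\]
Hence \eqref{E:DPRE} becomes $\dot D\LS-(2-C\epsilon^2)\|v\|_1^2$. For small
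$\epsilon_*$, this and \eqref{E:DV} imply \eqref{E:DDOT}.
\end{proof}

\subsection{Optimal Convergence Rates}

It remains to absorb the error term of \eqref{E:HV} into the distance.

\begin{lemma}[Modified Distance]\label{L:G}
In the setting of Section~\ref{S:DIFF}, suppose that $E>0$ on $[0,T]$. For a
suitable universal $M>0$, the function
\[
  G:=\big(A^{1/3}+ME^{4/3}\big)^3
\]
is absolutely continuous on $[0,T]$ and satisfies
\begin{equation}\label{E:G}
  A\LS G\LS(1+C\epsilon^2)A,\qquad \dot G\LS-4E\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
The inequality $E^2\LS AD$ shows that $A>0$, so $G$ is absolutely continuous. It
also gives $E^4\LS\epsilon^6A$, which proves the bounds on $G$ at every time, and
\[
  \epsilon^2\sqrt{AD}=E^{2/3}A^{1/2}D^{5/6}\LS E^{1/3}A^{2/3}D.
\]
By \eqref{E:EDOT} and \eqref{E:HV} we can therefore choose $M$ such that
$\dot A\LS-4E+4MA^{2/3}E^{1/3}D$. Using $\dot E=-D$ and $G\GS A$, we obtain
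\[
  \dot G=(G/A)^{2/3}\big(\dot A-4MA^{2/3}E^{1/3}D\big)\LS-4E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Choose $0<\epsilon'<\min\{\epsilon_*,1/e\}$.

\medskip
\textbf{Step~1.} Let $T_*$ be the supremum of all $T$ such that
$E_0^2D\LS\epsilon_*^6$ on $[0,T]$. Since $D$ is continuous, $T_*>0$. Since
$E\LS E_0$ a.e., Section~\ref{S:DIFF} applies for every $T<T_*$. Thus $D$ is
nonincreasing on $[0,T_*)$, and $E_0^2D\LS\epsilon_0^6<\epsilon_*^6$ there. By
continuity, $T_*=\infty$.

We now know that $\dot E=-D$ and that $D$ is nonincreasing on $[0,\infty)$. It
follows that $E$ is convex and that
\[
  E(t)\LS E_0,\qquad D(t)\LS D_0,\qquad \epsilon(t)\LS\epsilon_0,\qquad
  tD(t)\LS\int_0^tD\,ds\LS E_0.
\]

\medskip
\textbf{Step~2.} Fix $t>0$. If $E(t)=0$, then $h$ vanishes on $[t,\infty)$, so
$H(t)=D(t)=0$ and we are done. Otherwise $E$, $A$, and $D$ are positive on
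$[0,t]$, by \eqref{E:AED}. Let $\beta:=1+C\epsilon_0^2$, with $C$ the largest of
the constants in \eqref{E:AH}, \eqref{E:AED}, \eqref{E:DDOT}, and \eqref{E:G}.
Then $G(0)\LS\beta^2H_0$, and
\[
  H(t)\LS\beta G(t)\LS\beta G(0)\LS\beta^3H_0.
\]
This is \eqref{E:HB}.

The pair $(f,g)=(\beta G,4E)$ satisfies $\dot f\LS-g$ by \eqref{E:G}, and
$g^2\LS4\beta AD\LS-f\dot g$ by \eqref{E:AED}. Lemma~\ref{L:DECAY} gives
\[
  E(s)\LS\frac{\beta^3H_0}{4es}\quad\text{for $0<s\LS t$,}
\]
which proves \eqref{E:EB}. By \eqref{E:EDOT} and \eqref{E:DDOT}, the lemma also
applies to $(f,g)=(\beta E,D)$ on $[t/2,t]$. We conclude that
\[
  D(t)\LS\frac{2\beta E(t/2)}{et}\LS\frac{\beta^4H_0}{e^2t^2},
\]
which proves \eqref{E:DB}.
\end{proof}

\end{document}
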